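\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}^{1,2}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\dist}{{\rm dist}}
\numberwithin{equation}{section}
\begin{document}
\title{Spectral gaps and logarithmic Sobolev inequalities on non-convex
domains in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a product of centered Gaussian measures and let $K$ be a set
which is convex and symmetric in each factor separately. Such a set need not
be convex or bounded. We prove that $\mu$ conditioned on $K$ has a spectral
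gap of at least $\mu(K)/e$, whatever the number and the dimensions of the
factors. This bound is optimal up to a logarithm, and a refined form of it
tends to the Gaussian value $1$ as $\mu(K)\to1$. The logarithmic Sobolev
constant is not controlled by $\mu(K)$, but it is finite if the measures of
the sections of $K$ are bounded below. As an application, we prove the
logarithmic Sobolev inequality on Brownian rough path balls and tubes of every
radius, for both H\"older and variation norms.
\end{abstract}

\section{Introduction}

Let $(W,H,\mu)$ be an abstract Wiener space and let $D$ be the
$H$-derivative. For a probability measure $\nu\ll\mu$ we write
$\EE_\nu(f)=\int|Df|_H^2d\nu$. We consider the Poincar\'e inequality
\begin{equation}\label{PI}
\kappa\,\Var_\nu(f)\le \EE_\nu(f)
\end{equation}
and the logarithmic Sobolev inequality (=LSI)
\begin{equation}\label{LSI}
\Ent_\nu(f^2):=\int f^2\log\bigl(f^2/\nu(f^2)\bigr)d\nu\le C\,\EE_\nu(f).
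\end{equation}
The largest $\kappa$ in (\ref{PI}) is called the spectral gap. Our main
concern is the case where $\nu=\mu_K$ is the normalized restriction of $\mu$
to a set $K$.

If $K$ is convex, both inequalities hold with the Gaussian constants
$\kappa=1$ and $C=2$. See \cite{bl,bobkov-ledoux,fu}. The sets which arise
from stochastic differential equations are usually not convex. The natural
topology for their solutions is the rough path topology \cite{lyons}, and
already its balls are defined by quadratic functionals, the iterated
integrals. In this connection Aida \cite[Introduction]{aida-weak} pointed out
the lack of usable criteria for (\ref{PI}) and (\ref{LSI}) on unbounded
non-convex domains. By cutting rough path domains into convex sections, he
proved a weak Poincar\'e inequality on them, in which a small multiple of
$\|f\|_\infty^2$ is added to the right-hand side. Later he obtained a
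Poincar\'e inequality, with a constant independent of the dimension, on finite
dimensional approximations of certain rough path balls for Besov norms
\cite[Section 4]{aida-loop}. To our knowledge, no bound for the gap in terms
of the measure of the domain was available, and the LSI was not known on
these balls.

In this paper we give a criterion for each of the two inequalities. Suppose
that $W$ is a product and that the sections of $K$ along each factor are
convex and symmetric. We prove that the gap of $\mu_K$ is at least the
solution $\la\in(0,1]$ of
$$
\la e^{1-\la}=\mu(K).
$$
Nothing is assumed about the boundary of $K$, the size of its sections or the
number of factors. The LSI requires a further condition, which we verify for
rough path balls.

For the proof we reveal the factors one at a time. At each stage the
conditional variance is weighted by a function of the conditional probability
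of $K$. With the function $\la$ above, no constant is lost from one stage to
the next, provided that any two parallel sections are positively correlated.
In our situation this is Royen's Gaussian correlation inequality
\cite{royen}.

The closest earlier estimate is a discrete one. Ding and Mossel \cite{dm}
studied the random walk on a monotone subset of $\{0,1\}^m$. For a subset of
density $z$, Fei and Ferreira Pinto \cite{fp} proved a Poincar\'e inequality
with the constant $1-\sqrt{1-z}$, and Chang, Sun and Yu \cite{csy} gave a
proof by induction. An induction with a constant depending on the density is
thus not new. On the cube, however, parallel sections are nested and have at
most two points. Our induction step is valid for arbitrary factors and uses no
order structure.

Section 2 contains the statements. In Section 3 we prove the variance
inequality on a general product space. Section 4 treats the Gaussian case and
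the examples which show sharpness. Section 5 is devoted to rough paths.

\section{Statement of results}

Let $(W_i,H_i,\mu_i)$ $(1\le i\le m)$ be abstract Wiener spaces, possibly of
finite dimension, and let $(W,H,\mu)$ be their product. Then
$|Df|_H^2=\sum_i|D_if|_{H_i}^2$. We denote by $\DD$ the completion of the
bounded smooth cylindrical functions for the norm
$(\mu(f^2)+\EE_\mu(f))^{1/2}$. An $i$-section of a function or of a set is
obtained by fixing all the variables except the $i$-th one.

\begin{assumption}\label{ass}
The function $V:W\to[0,\infty]$ is Borel and $Z=\int e^{-V}d\mu>0$. For each
$i$, all the $i$-sections of $V$ are convex, and one of the following holds.

\noindent
$(1)$ All the $i$-sections of $V$ are even.

\noindent
$(2)$ $W_i=\RR$ and all the $i$-sections of $V$ are non-decreasing.
\end{assumption}

We call a Borel set $K$ admissible if the function equal to $0$ on $K$ and to
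$\infty$ elsewhere satisfies Assumption~\ref{ass}. In that case $Z=\mu(K)$.

Let $\la:[0,1]\to[0,1]$ be the inverse of the increasing bijection
$t\mapsto te^{1-t}$. Since $te^{1-t}\le et$ and
$\log t+1-t\le-(1-t)^2/2$, we have
\begin{equation}
\la(z)\ge\max\left\{\frac ze,\ 1-\sqrt{2\log(1/z)}\right\}.
\end{equation}
We can now state the main result.

\begin{thm}\label{main}
Under Assumption~$\ref{ass}$, the measure $\nu=Z^{-1}e^{-V}\mu$ satisfies
\begin{equation}
\la(Z)\,\Var_\nu(f)\le\EE_\nu(f)\qquad (f\in\DD).
\end{equation}
In particular, if $K$ is admissible, the spectral gap of $\mu_K$ is at least
$\mu(K)/e$.
\end{thm}

\begin{rem}
The theorem applies to the set $\{\|T(x_1,\ldots,x_m)\|<1\}$ for every
continuous multilinear map $T$ into a normed space. It applies to every
non-empty open set in $\RR^m$ which is stable under decreasing the moduli of
the coordinates, such as an $\ell^p$-ball with $p<1$, and to the set of
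Brownian paths which stay in such a set up to time $1$. It also applies to the
potential $V=\sum_{i<j}\|[X_i,X_j]\|^2$ of independent Gaussian matrices.
Symmetry in each factor cannot be replaced by $K=-K$, as the disconnected set
$[1,2]^2\cup[-2,-1]^2$ shows.
\end{rem}

For $x\in W$, let $K_i(x)\subset W_i$ be the $i$-section of $K$ through $x$.

\begin{thm}\label{lsi criterion}
Let $K$ be admissible and put $Z=\mu(K)$. Suppose that
$\prod_{i=1}^m\mu_i(K_i(x))\ge\delta>0$ for $\mu$-almost all $x\in K$. Then
$\mu_K$ satisfies $(\ref{LSI})$ on $\DD$ with
$$
C=2+\frac{2+\log(Z/\delta)}{\la(Z)}.
$$
\end{thm}

The next statement shows that Theorem~\ref{main} is nearly sharp and that an
extra hypothesis is needed in Theorem~\ref{lsi criterion}.

\begin{pro}\label{sharp}
$(1)$ There are admissible sets with $m=2$ and arbitrarily small measure $Z$
whose spectral gap is at most $cZ\log(1/Z)$, where $c$ is a universal
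constant.

\noindent
$(2)$ There are admissible sets in $\RR^2$ of measure greater than $1/2$
whose logarithmic Sobolev constant is arbitrarily large.
\end{pro}

We turn to rough paths. Let $(W_0,H_0,\mu_0)$ be the classical Wiener space of
real paths on $[0,1]$ starting at $0$, and let $(W,H,\mu)$ be the product of
$d$ copies of it. Write $x_{st}=x_t-x_s$. For a continuous function
$\eta=(\eta_{st})_{0\le s\le t\le1}$ and $0<\beta<1$, we use one of the two
norms
$$
\|\eta\|_\beta=\sup_{s<t}\frac{|\eta_{st}|}{(t-s)^\beta}
\qquad\mbox{or}\qquad
\|\eta\|_\beta=\sup_{t_0<\cdots<t_N}
\Bigl(\sum_k|\eta_{t_kt_{k+1}}|^{1/\beta}\Bigr)^{\beta}.
$$
The choice between them is fixed throughout, and so is $\alpha\in(1/3,1/2)$.

Let $x(n)$ be the polygonal interpolation of $x\in W_0$ at the points
$k2^{-n}$. We define
$$
I(x,y)_{st}=\lim_{n\to\infty}\int_s^t x(n)_{su}\,dy(n)_u
$$
when the limit exists uniformly in $(s,t)$. Otherwise every norm of $I(x,y)$
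is taken to be $\infty$. For fixed $x$, the map $I(x,\cdot)$ is defined on a
Borel linear subspace and is linear there. The same holds for $I(\cdot,x)$.
The pair $(w,I(w,w))$, where $I(w,w)=(I(w^i,w^j))_{i,j}$, is the Brownian
rough path \cite[Chapter 13]{fv}. For $r>0$ and $\varphi\in H$ we put
\begin{align*}
B_r&=\bigl\{w\in W~\big|~\|w^i\|_\alpha<r,\
\|I(w^i,w^j)\|_{2\alpha}<r^2\ \mbox{for all $i,j$}\bigr\},\\
K_r(\varphi)&=\bigl\{w\in B_r~\big|~\|I(w^i,\varphi^j)\|_{2\alpha}<r,\
\|I(\varphi^j,w^i)\|_{2\alpha}<r\ \mbox{for all $i,j$}\bigr\},\\
U_r(\varphi)&=\varphi+K_r(\varphi).
\end{align*}
Thus $U_r(0)=B_r$ is a rough path ball, and $U_r(\varphi)$ is a tube around
$\varphi$ of the kind used in \cite{aida-weak,aida-loop}.

\begin{thm}\label{tube}
Let $r>0$ and $\varphi\in H$.

\noindent
$(1)$ The set $U=U_r(\varphi)$ has positive measure and $\mu_U$ satisfies the
LSI on $\DD$.

\noindent
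$(2)$ Let $K$ be either $B_r$ or the ball
$\{\|w\|_\alpha+\|I(w,w)\|_{2\alpha}<r\}$ formed with the Euclidean norms of
$\RR^d$ and $\RR^d\otimes\RR^d$. Then the spectral gap of $\mu_K$ is at least
$\la(\mu(K))$. This bound tends to $1$ as $r\to\infty$.
\end{thm}

On $\Omega=\bigcup_rB_r$ we use the rough path distance
$$
\dist(w,v)=\max_{i,j}\max\bigl\{\|w^i-v^i\|_\alpha,\
\|I(w^i,w^j)-I(v^i,v^j)\|_{2\alpha}\bigr\}.
$$

\begin{thm}\label{open sets}
Let $O$ be an open subset of $\Omega$ such that $O\cap H$ is non-empty and
connected in $H$. Then there are Borel sets
$O_1\subset O_2\subset\cdots\subset O$ such that $O\setminus\bigcup_nO_n$ is a
null set and each $\mu_{O_n}$ satisfies the LSI on $\DD$.
\end{thm}

\begin{rem}
Theorem~$\ref{open sets}$ implies a weak Poincar\'e inequality on $O$, which
is the type of conclusion obtained in {\rm\cite{aida-weak}}. Our criteria are
sufficient conditions, not characterizations. We do not know whether the
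bound in Theorem~$\ref{main}$ can be improved by the factor $\log(1/Z)$, or
whether the constants in Theorem~$\ref{tube}$ can be chosen uniformly as
$r\to0$.
\end{rem}

We recall two theorems which will be used in Section 4.

\begin{thm}[Royen \cite{royen}]\label{royen}
Let $\gamma$ be the standard Gaussian measure on $\RR^n$. If $A$ and $B$ are
convex and symmetric about $0$, then $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$.
\end{thm}

\begin{thm}[Borell \cite{borell}]\label{borell}
Let $P$ be a Borel probability measure on a separable Banach space whose
finite dimensional marginals are log-concave. Then for Borel sets $A,B$ and
$0<\theta<1$, the inner measure of $\theta A+(1-\theta)B$ is at least
$P(A)^\theta P(B)^{1-\theta}$.
\end{thm}

\section{Conditional variances and positively correlated sections}

In this section $(X_i,\mu_i)$ $(1\le i\le m)$ are arbitrary probability spaces
and $(X,\mu)$ is their product. Let $\rho:X\to[0,1]$ be measurable. For a
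bounded measurable function $f$, we put
$E_if=\int f\rho\,d\mu_i\big/\int\rho\,d\mu_i$, with $0/0=0$, and
$$
\VV(f)=\min_{c\in\RR}\int(f-c)^2\rho\,d\mu,\qquad
\VV_i(f)=\int(f-E_if)^2\rho\,d\mu.
$$

\begin{pro}\label{key}
Suppose that for every $i$, any two $i$-sections $\rho'$ and $\rho''$ of
$\rho$ satisfy
\begin{equation}\label{positive}
\int\rho'\rho''d\mu_i\ge\int\rho'd\mu_i\int\rho''d\mu_i.
\end{equation}
Let $Z=\int\rho\,d\mu$. Then for every bounded measurable $f$,
\begin{equation}\label{key inequality}
\la(Z)\,\VV(f)\le\sum_{i=1}^m\VV_i(f).
\end{equation}
\end{pro}

\begin{proof}
We argue by induction on $m$. The case $m=1$ follows from $\la\le1$. Let
$m\ge2$. The case $Z=0$ is trivial. The case $Z=1$ follows from the case $Z<1$
applied to $t\rho$ with $t\uparrow1$. So we assume $0<Z<1$ and put
$$
a=\la(Z)\in(0,1),\qquad s=1-a.
$$

We write a point of $X$ as $(x,u)$, where $x\in X_1$ and
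$u\in X_2\times\cdots\times X_m$, and we denote the two measures by $dx$ and
$du$. Let
$$
z(x)=\int\rho(x,u)du,\qquad
c(x)=\frac1{z(x)}\int f(x,u)\rho(x,u)du,\qquad l(x)=\la(z(x)).
$$
The weight $\rho(x,\cdot)$ satisfies (\ref{positive}) for each $x$. Hence the
induction hypothesis gives
\begin{equation}\label{induction}
\sum_{i=2}^m\VV_i(f)\ge\int l\,(f-c)^2\rho\,d\mu.
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(\rho\mu)$. We may assume
$\int f\rho\,d\mu=0$. Put $g=E_1f$ and $h=f-g$. Then $g$ depends only on $u$,
$\int g\rho\,d\mu=0$, and $h$ is orthogonal to $g$. Therefore
$\VV(f)=\|g\|^2+\|h\|^2$ and $\VV_1(f)=\|h\|^2$. By (\ref{induction}), it is
enough to prove
\begin{equation}\label{goal}
\int l\,(f-c)^2\rho\,d\mu+s\|h\|^2\ge a\|g\|^2.
\end{equation}

Put $A=f-c$ and $B=h-(a/s)g$. Then $A-B=(g-sc)/s$. By the Schwarz inequality,
\begin{equation}\label{pointwise}
lA^2+sB^2\ge\frac{ls}{l+s}(A-B)^2=\frac1s\,\frac l{l+s}\,(g-sc)^2.
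\end{equation}
Now we use the definition of $\la$, that is, $z=le^{1-l}$ and $Z=ae^{1-a}$.
Since $l+s=1+l-a\le e^{l-a}$,
\begin{equation}\label{tree}
\frac l{l+s}\ge le^{a-l}=ze^{a-1}=\frac{az}Z.
\end{equation}
By orthogonality, $s\|B\|^2=s\|h\|^2+(a^2/s)\|g\|^2$. Integrating
(\ref{pointwise}) and using (\ref{tree}), we obtain
\begin{equation}\label{integrated}
\int l\,(f-c)^2\rho\,d\mu+s\|h\|^2+\frac{a^2}s\|g\|^2
\ge\frac a{sZ}\int z\,(g-sc)^2\rho\,d\mu.
\end{equation}

For fixed $x$, the number $sc(x)$ does not depend on $u$. Hence
$$
z(x)\int(g(u)-sc(x))^2\rho(x,u)du
\ge\frac12\iint(g(u)-g(v))^2\rho(x,u)\rho(x,v)\,du\,dv.
$$
We integrate this in $x$ and apply (\ref{positive}) with $i=1$. Writing
$\bar\rho(u)=\int\rho(x,u)dx$, we get
$$
\int z\,(g-sc)^2\rho\,d\mu
\ge\frac12\iint(g(u)-g(v))^2\bar\rho(u)\bar\rho(v)\,du\,dv=Z\|g\|^2.
$$
So the right-hand side of (\ref{integrated}) is at least $(a/s)\|g\|^2$. Since
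$(a-a^2)/s=a$, this proves (\ref{goal}).
\end{proof}

\begin{rem}
By Chebyshev's inequality for monotone functions, $(\ref{positive})$ holds for
every monotone subset of $\RR^m$ and every product measure. Take
$X_1=X_2=\{0,1\}$ with $\mu_i(0)=\ep$, $\rho=1-x_1x_2$ and $f=x_1-x_2$. Then
$\VV_1(f)+\VV_2(f)=\ep\VV(f)$ and $Z=2\ep-\ep^2$. Thus, as $Z\to0$, the
constant in $(\ref{key inequality})$ is within a factor $e/2$ of the best
possible one.
\end{rem}

\section{Proof of Main Theorem}

The sections of a rough path ball need not be closed in the uniform topology.
We therefore need the following known facts for Borel convex functions, and we
include the reduction to finite dimensions.

\begin{lem}\label{convex}
Fix $i$. Let $V',V'':W_i\to[0,\infty]$ be Borel convex functions and put
$\rho'=e^{-V'}$, $\rho''=e^{-V''}$.

\noindent
$(1)$ If $\mu_i(\rho')>0$, then $\rho'\mu_i/\mu_i(\rho')$ satisfies
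$(\ref{PI})$ with $\kappa=1$ and $(\ref{LSI})$ with $C=2$ for smooth
cylindrical functions.

\noindent
$(2)$ If $V'$ and $V''$ are even, then $(\ref{positive})$ holds.
\end{lem}

\begin{proof}
Let $\{e_j\}\subset W_i^\ast$ be an orthonormal basis of $H_i$ and put
$\xi_j(x)=\langle e_j,x\rangle$. The vector $R_n=x-\sum_{j\le n}\xi_je_j$ is
centered Gaussian and independent of $(\xi_1,\ldots,\xi_n)$. Let $T$ be an
independent exponential variable with mean $1$. The conditional expectation of
$\rho'$ given $(\xi_1,\ldots,\xi_n)=\xi$ is
$$
\rho_n'(\xi)=P\Bigl(V'\Bigl(\sum_{j\le n}\xi_je_j+R_n\Bigr)\le T\Bigr).
$$
The event on the right is a convex set in the variables $(\xi,R_n,T)$. Hence
$\rho_n'$ is log-concave, by Theorem~\ref{borell} for the law of $(R_n,T)$. It
is even if $V'$ is even.

Given a cylindrical function $f$, we choose the basis and $n$ so that $f$
depends only on $\xi_1,\ldots,\xi_n$. Then (1) becomes the corresponding
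statement for a measure on $\RR^n$ with a log-concave density with respect to
the standard Gaussian measure \cite{bl,bobkov-ledoux}.

Under the hypothesis of (2), the superlevel sets of $\rho_n'$ and $\rho_n''$
are convex and symmetric. Integrating Theorem~\ref{royen} over the levels, we
get $\mu_i(\rho_n'\rho_n'')\ge\mu_i(\rho')\mu_i(\rho'')$. Finally
$\rho_n'\to\rho'$ and $\rho_n''\to\rho''$ in $L^2(\mu_i)$ by martingale
convergence.
\end{proof}

All the measures in Section 2 have bounded densities with respect to $\mu$. So
it suffices to prove the inequalities on a dense subspace of $\DD$.

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $f$ be smooth and cylindrical and put $\rho=e^{-V}$. Condition
(\ref{positive}) follows from Lemma~\ref{convex}~(2) in the first case of
Assumption~\ref{ass}, and from Chebyshev's inequality in the second. Applying
Lemma~\ref{convex}~(1) to each $i$-section, we get
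$\VV_i(f)\le\int|D_if|_{H_i}^2\rho\,d\mu$. Proposition~\ref{key} then gives
$\la(Z)Z\,\Var_\nu(f)\le Z\,\EE_\nu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{lsi criterion}$]
Let $\nu=\mu_K$ and let $f$ be smooth and cylindrical. A direct computation
gives
\begin{equation}\label{entropy identity}
\Ent_\mu(1_Kf^2)=Z\bigl\{\Ent_\nu(f^2)+\nu(f^2)\log(1/Z)\bigr\}.
\end{equation}
The same identity on an $i$-section and Lemma~\ref{convex}~(1) give
$$
\Ent_{\mu_i}(1_Kf^2)\le
\int_{K_i(x)}\Bigl(2|D_if|_{H_i}^2+f^2\log\frac1{\mu_i(K_i(x))}\Bigr)d\mu_i.
$$
For a product measure we have $\Ent_\mu(F)\le\sum_i\int\Ent_{\mu_i}(F)d\mu$
\cite[Proposition 5.6]{ledoux}. Combining these, we obtain
\begin{equation}\label{defective}
\Ent_\nu(f^2)\le2\,\EE_\nu(f)+\log(Z/\delta)\,\nu(f^2).
\end{equation}
Taking $f=1$ shows that $\log(Z/\delta)\ge0$. Rothaus' inequality
\cite[Lemma 5.1.4]{bgl} states that
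\begin{equation}\label{rothaus}
\Ent_\nu(f^2)\le\Ent_\nu\bigl((f-\nu(f))^2\bigr)+2\,\Var_\nu(f).
\end{equation}
We apply (\ref{defective}) to $f-\nu(f)$ and bound the variance by
Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{sharp}$]
(1) Let $W_1=W_2=\RR^n$ and let $b$ be large. Put
$$
S=\{|x|\le\sqrt n-b\},\qquad K=(S\times\RR^n)\cup(\RR^n\times S),\qquad
\ep=\mu_1(S).
$$
Then $K$ is admissible and $\ep\le Z\le2\ep$. Let
$\psi(x)=\min\{1,b(|x|-\sqrt n+b)_+\}$. As $n\to\infty$, the law of
$|x|-\sqrt n$ converges to $N(0,1/2)$. The tail $p(b)$ of this law satisfies
$p(b)<e^{-b^2}$ and $p(b-1/b)<c_0\,p(b)$ with a universal constant $c_0$.
Hence, for $n$ large,
$$
b^2\le\log(1/\ep),\qquad \mu_1(\psi<1)\le c_0\ep\le1/2.
$$
The function $f=\psi(x_1)-\psi(x_2)$ has mean zero on $K$, and
$$
\int_Kf^2d\mu=2\ep\,\mu_1(\psi^2)\ge\ep,\qquad
\int_K|Df|^2d\mu\le2\ep\,b^2\,c_0\ep.
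$$
So the gap is at most $2c_0\ep\log(1/\ep)$.

(2) Let $K=\{|x_1|\le1\}\cup\{|x_2|\le\ep\}$, $\nu=\mu_K$ and
$f=\min\{1,(|x_1|-1)_+\}$. The ratio $\EE_\nu(f)/\nu(f^2)$ does not depend on
$\ep$. By Jensen's inequality,
$\Ent_\nu(f^2)/\nu(f^2)\ge-\log\nu(f\ne0)$, which diverges as $\ep\to0$.
\end{proof}

\section{Balls and tubes of Brownian rough paths}

We begin with some elementary relations. Whenever $I(x,y)$ is defined, passage
to the limit from polygons gives
\begin{equation}\label{chen}
I(x,y)_{st}+I(y,x)_{st}=x_{st}y_{st},\qquad
I(x,y)_{st}=I(x,y)_{0t}-I(x,y)_{0s}-x_sy_{st}.
\end{equation}
For either choice of the norms, and for $0<\theta<1$, we have
\begin{align}
\|\eta\|_{\theta\beta}&\le\|\eta\|_\infty^{1-\theta}\|\eta\|_\beta^\theta,
\label{interpolation}\\
\|I(y,x)\|_{2\alpha}&\le\|I(x,y)\|_{2\alpha}+\|x\|_\alpha\|y\|_\alpha,
\qquad \|I(x,x)\|_{2\alpha}=\tfrac12\|x\|_\alpha^2.\label{swap}
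\end{align}
If $h\in H_0$, then $I(x,h)_{st}=\int_s^tx_{su}\dot h_udu$ for every
$x\in W_0$. It follows that
\begin{equation}\label{young}
\|h\|_\alpha\le|h|_{H_0},\quad
\|I(x,h)\|_{2\alpha}\le\|x\|_\alpha|h|_{H_0},\quad
\|I(h,x)\|_{2\alpha}\le2\|x\|_\alpha|h|_{H_0}.
\end{equation}

We call $x\in W_0$ regular if, for $\mu_0$-almost all $y$, $I(x,y)$ is defined
and equals the Wiener integral $\int_s^tx_{su}dy_u$. Every element of $H_0$ is
regular. By Fubini's theorem, so is $\mu_0$-almost every $x$. For $\ep>0$ we
consider the convex symmetric set
$$
S(x,\ep)=\bigl\{y\in W_0~\big|~\|y\|_\alpha<\ep,\
\|I(x,y)\|_{2\alpha}<\ep\bigr\}.
$$

\begin{lem}\label{sections}
For all $R,\ep>0$ there exists $p>0$ such that $\mu_0(S(x,\ep))\ge p$ for
every regular $x$ with $\|x\|_\alpha\le R$.
\end{lem}

\begin{proof}
Fix $\alpha'\in(\alpha,1/2)$ and put $\beta=\alpha+\alpha'$. We first show that
\begin{equation}\label{moment}
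\int\|I(x,y)\|_\beta\,d\mu_0(y)\le c_1\|x\|_\alpha,
\end{equation}
where $c_1$ depends only on $\alpha$ and $\alpha'$. We may assume
$\|x\|_\alpha=1$. In the H\"older case put $\tau(t)=t$. In the variation case
put $\tau(t)=(t+v(t))/2$, where $v(t)$ is the supremum of
$\sum_k|x_{t_kt_{k+1}}|^{1/\alpha}$ over partitions of $[0,t]$. The function
$v$ is continuous \cite[Chapter 5]{fv}. In both cases $\tau$ is a
homeomorphism of $[0,1]$, and with $\sigma=\tau(t)-\tau(s)$ we have
$$
t-s\le2\sigma,\qquad |x_{su}|\le(2\sigma)^\alpha\quad(s\le u\le t).
$$
Thus $y_{st}$ and $I_{st}=I(x,y)_{st}$ are centered Gaussian variables with
variances at most $2\sigma$ and $(2\sigma)^{1+2\alpha}$.

Call $[\tau^{-1}(j2^{-n}),\tau^{-1}((j+1)2^{-n})]$ an interval of level $n$.
Let $a_n$ and $b_n$ be the maxima of $|y_{st}|$ and $|I_{st}|$ over these
$2^n$ intervals. The usual bound for Gaussian maxima gives
$$
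E[a_n]\le c\sqrt{n+1}\,2^{-n/2},\qquad
E[b_n]\le c\sqrt{n+1}\,2^{-n(\alpha+1/2)}.
$$
Suppose that $\tau(s)$ and $\tau(t)$ are dyadic and
$2^{-k-1}<\sigma\le2^{-k}$. Then $[s,t]$ splits into finitely many intervals
$[t_j,t_{j+1}]$ of levels $n\ge k$, with at most two of each level. By
(\ref{chen}), $I_{st}=\sum_j(I_{t_jt_{j+1}}+x_{st_j}y_{t_jt_{j+1}})$. Hence
$$
|I_{st}|\le2\sum_{n\ge k}\bigl(b_n+(2\sigma)^\alpha a_n\bigr)
\le4G\sigma^\beta,\qquad
G=\sum_{n\ge0}\bigl(2^{n\beta}b_n+2^{n\alpha'}a_n\bigr).
$$
By continuity this holds for all $s<t$. So $\|I\|_\beta\le4G$ for either
norm, and (\ref{moment}) follows.

Now let $\|x\|_\alpha\le R$ and $0<\eta<\ep$. Consider the convex symmetric
sets
$$
\{\|y\|_\alpha<\eta\},\qquad \{\sup_t|I(x,y)_{0t}|<\eta\},\qquad
\{\|I(x,y)\|_\beta\le2c_1R\}.
$$
The first has positive measure and does not depend on $x$. The process
$I(x,y)_{0t}$ is a time-changed Brownian motion with total variance at most
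$R^2$. So the measure of the second set is at least the probability that a
Brownian motion stays in $(-\eta,\eta)$ up to time $R^2$. The third set has
measure at least $1/2$ by (\ref{moment}). By Lemma~\ref{convex}~(2), the
measure of the intersection is bounded below independently of $x$. On the
intersection, (\ref{chen}) and (\ref{interpolation}) give
$$
\|I(x,y)\|_{2\alpha}\le\bigl((2+R)\eta\bigr)^{1-\theta}(2c_1R)^\theta,
\qquad\theta=2\alpha/\beta<1.
$$
This is less than $\ep$ when $\eta$ is small.
\end{proof}

To pass from centered sets to tubes and to their unions, we use standard
perturbation arguments; compare \cite{as,rw}. Let ${\mathcal A}$ be the set of
bounded $f\in\DD$ with bounded $|Df|_H$. It is dense in $\DD$, and it is
stable under truncation and under translation by $H$.

\begin{lem}\label{tight}
Let $\nu\ll\mu$ be a probability measure. Suppose that the following hold on
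${\mathcal A}$.

\noindent
{\rm (i)} $\Ent_\nu(f^2)\le A\,\EE_\nu(f)+B\,\nu(f^2)$ for some $A,B\ge0$.

\noindent
{\rm (ii)} For every $\ep>0$ there is $C_\ep$ with
$\Var_\nu(f)\le C_\ep\EE_\nu(f)+\ep\|f\|_\infty^2$.

\noindent
Then $\nu$ satisfies the LSI on ${\mathcal A}$.
\end{lem}

\begin{proof}
Let $\nu(f)=0$, $\nu(f^2)=1$ and $\EE_\nu(f)\le1$. By (i),
$\nu(f^2\log_+f^2)\le A+B+1$. Hence there is $R=R(A,B)$ such that the
truncation $f_R$ of $f$ at $\pm R$ satisfies $\nu((f-f_R)^2)\le1/4$. Then
$\Var_\nu(f_R)\ge1/4$, and (ii) with $\ep=1/(8R^2)$ gives
$\EE_\nu(f)\ge\EE_\nu(f_R)\ge1/(8C_\ep)$. Thus $\nu$ has a spectral gap, and
we conclude by (i) and (\ref{rothaus}).
\end{proof}

\begin{lem}\label{stability}
Suppose that $\mu_K$ and $\mu_{K'}$ satisfy the LSI on $\DD$.

\noindent
$(1)$ For every $\varphi\in H$, so does $\mu_{\varphi+K}$.

\noindent
$(2)$ If $\mu(K\cap K')>0$, so does $\mu_{K\cup K'}$.
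\end{lem}

\begin{proof}
(1) Let $\nu=\mu_K$ have logarithmic Sobolev constant $C$, so that its gap is
at least $2/C$. By the Cameron--Martin formula, it suffices to treat the
probability measure $\nu'=e^\ell\nu$, where
$\ell=-\int_0^1\dot\varphi\cdot dw+{\rm const}$. Note that
$|D\ell|_H=|\varphi|_H$. Let $f\in{\mathcal A}$. The LSI for $fe^{\ell/2}$
gives
$$
\Ent_{\nu'}(f^2)+\nu'(\ell f^2)
\le2C\,\EE_{\nu'}(f)+\tfrac C2|\varphi|_H^2\,\nu'(f^2).
$$
The variational formula for the entropy gives
$$
-2\nu'(\ell f^2)\le\Ent_{\nu'}(f^2)+\nu'(f^2)\log\nu(e^{-\ell}).
$$
These two inequalities prove (i) for $\nu'$.

For (ii), let $\|f\|_\infty\le1$ and $\chi=\min\{1,(\ell+R+1)_+\}$. The
Poincar\'e inequality for $\chi f$ yields
\begin{align*}
\Var_\nu(f)&\le2\Var_\nu(\chi f)+2\nu(\ell\le-R)\\
&\le2Ce^{R+1}\EE_{\nu'}(f)+2(1+C|\varphi|_H^2)\,\nu(\ell\le-R).
\end{align*}
Moreover $\Var_{\nu'}(f)\le e^{R'}\Var_\nu(f)+4\nu'(\ell>R')$. Choosing first
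$R'$ and then $R$ large, we obtain (ii). Lemma~\ref{tight} now applies.

(2) Put $U=K\cup K'$. Let $c$ and $c'$ be the means of $f$ on $K$ and $K'$.
Then
$$
\mu(K\cap K')(c-c')^2\le2\int_K(f-c)^2d\mu+2\int_{K'}(f-c')^2d\mu.
$$
Together with the Poincar\'e inequalities on $K$ and $K'$, this gives a
Poincar\'e inequality on $U$, and hence (ii). If $\mu_U(f^2)=1$, then
$\mu_K(f^2)\le1/\mu(K)$, and the LSI on $K$ bounds
$\int_Kf^2\log_+f^2d\mu$ by a constant multiple of $1+\EE_{\mu_U}(f)$. The
same holds on $K'$. Adding the two bounds gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tube}$]
(1) Put $K=K_r(\varphi)$. By (\ref{swap}), the condition on $I(w^i,w^i)$
follows from $\|w^i\|_\alpha<r$. Every other condition either does not involve
$w^i$ or bounds a seminorm of $w^i$. So all the sections of $K$ are convex and
symmetric.

Let $R=\max\{r,|\varphi|_H\}$ and choose $\ep>0$ with
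$(1+R)\ep\le\min\{r,r^2\}$. Let $p$ be given by Lemma~\ref{sections}. By
(\ref{swap}), for every $w\in K$,
$$
K_i(w)\supset\bigcap_{j\ne i}S(w^j,\ep)\cap\bigcap_{j=1}^dS(\varphi^j,\ep).
$$
Lemma~\ref{convex}~(2) therefore gives $\mu_0(K_i(w))\ge p^{2d-1}$ for almost
all $w\in K$. Choosing $w^1,\ldots,w^d$ successively, and using the same
intersections with only the $w^j$ already chosen, we also get
$\mu(K)\ge p^{d(2d-1)}$. Thus $K$ is admissible, and
Theorem~\ref{lsi criterion} applies with $\delta=p^{d(2d-1)}$. The assertion
for $U_r(\varphi)$ follows from the Cameron--Martin theorem and
Lemma~\ref{stability}~(1).

(2) We have just seen that $B_r$ is admissible. For fixed $s,t$, the modulus
of each entry of $w_{st}$ and of $I(w,w)_{st}$ is an even convex function of
$w^i$. The norms which define the second ball are convex and non-decreasing in
these moduli. So its sections are convex and symmetric. It has positive
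measure because it contains $B_{r'}$ for small $r'$. Now Theorem~\ref{main}
applies. Finally $\mu(K)\to\mu(\Omega)=1$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{open sets}$]
By \cite[Theorem 3.1]{aida-loop}, there is a set $\Omega_0\supset H$ of full
measure such that for $w\in\Omega_0$ and all $i,j$, the quantities
\begin{gather*}
\|w^i-w^i(n)\|_\alpha,\qquad\|I(w^i,w^j)-I(w^i(n),w^j(n))\|_{2\alpha},\\
\|I(w^i-w^i(n),w^j(n))\|_{2\alpha},\qquad\|I(w^i(n),w^j-w^j(n))\|_{2\alpha}
\end{gather*}
tend to $0$. This holds for the H\"older norms, which dominate the variation
norms. By bilinearity, $\|I(w^i-w^i(n),w^j-w^j(n))\|_{2\alpha}$ also tends to
$0$. Hence, for every $r>0$, we have $w\in U_r(w(n))$ for large $n$.

Fix a countable dense subset $Q$ of $H$. By (\ref{young}), the condition
$w\in U_r(\varphi)$ is open in $\varphi\in H$. So for each $r$ the tubes
$U_r(\varphi)$ $(\varphi\in Q)$ cover $\Omega_0$. By bilinearity again,
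$\dist(w,\varphi)\le2r+r^2$ on $U_r(\varphi)$. Let ${\mathcal U}$ be the
countable family of the tubes $U_r(\varphi)\subset O$ with $r$ rational and
$\varphi\in Q$. Since $O$ is open, ${\mathcal U}$ covers $O\cap\Omega_0$.

The sets $U\cap H$ $(U\in{\mathcal U})$ are non-empty and open in $H$, and
they cover the connected set $O\cap H$. We can therefore list ${\mathcal U}$
as $U^1,U^2,\ldots$, with repetitions allowed, so that each $U^n$ $(n\ge2)$
has a point $\psi\in H$ in common with an earlier tube $U^k$. By
(\ref{young}), $\psi+B_\ep\subset U^n\cap U^k$ for small $\ep$. Hence
$\mu(U^n\cap U^k)>0$. By Theorem~\ref{tube}~(1) and
Lemma~\ref{stability}~(2), the sets $O_n=U^1\cup\cdots\cup U^n$ have the
required properties.
\end{proof}

\end{document}
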